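\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\ep}{\hfill $\square$\medskip}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}

\title{Uniform asymptotics for the probability of a real spectrum in products of standard Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_{N,N}^{P_m}$ be the probability that a product of $m$ independent $N\times N$ real standard Gaussian
matrices has only real eigenvalues. We give an explicit formula for $\log p_{N,N}^{P_m}$, valid for all $N$ and
$m$, with error $O(m^{-1}\log^C(N+m))$. It determines the probability itself up to a factor $1+o(1)$ as soon as
$m$ exceeds a power of $\log N$. For fixed $m$ it sharpens the known decay $b_m^{N^2}$ to
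$b_m^{N^2}e^{c_mN+O(\log^CN)}$, with $c_m$ given by the entropy of an Ullman distribution. We also find the
asymptotics of $\log p_{N,N}^{P_m}$ whenever $m/N\to\infty$. The spectrum becomes real at $m\sim8N\log N$, and the
transition follows a Gumbel law.
\end{abstract}

\section{Introduction}
Multiplying real random matrices drives their eigenvalues onto the real axis. Lakshminarayan \cite{La13} observed
this numerically for $P_m=X_m\cdots X_1$, where the $X_i$ are independent $N\times N$ real standard Gaussian
matrices. The most direct measure of the effect is the probability $p_{N,N}^{P_m}$ that every eigenvalue is real.
For one factor, Edelman \cite{Ed97} had found
\begin{equation}\label{Ed}
p_{N,N}^{P_1}=2^{-N(N-1)/4}.
\end{equation}
Forrester \cite{Fo14} expressed $p_{N,N}^{P_m}$ as a determinant of Meijer $G$-functions. He showed that it tends
to 1 as $m\to\infty$ with $N$ fixed, and that as $N\to\infty$ with $m$ fixed
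\begin{equation}\label{bm}
\log p_{N,N}^{P_m}\sim N^2\log b_m,\qquad b_m=\frac{v_m^{m/4}}{\sqrt2},\qquad
v_m=\frac{\Gamma(1/2)\Gamma(1+1/m)}{\Gamma(1/2+1/m)}.
\end{equation}

Subsequently Kumar \cite{Ku15} evaluated the matrix entries for $m=2$, Forrester and Ipsen \cite{FI16} found the
law of the number of real eigenvalues, and Reddy \cite{Re16} extended the limit $m\to\infty$ to isotropic
matrices. The mean and fluctuations of this number for fixed $m$ were obtained in \cite{Si17,FS23}. Closest to our
setting, Akemann and Byun \cite{AB24} computed its mean and variance for $m$ proportional to $N$, and found the
error function limit of the matrix entries in that regime. There is also related work on log-gases with Freud
weight $e^{-|x|^p}$. Their partition functions have been expanded to order $N$, where the entropy of the Ullman
distribution appears \cite{DMP25,So25}, and further for $\beta=2$ \cite{CKM}. Our problem has $\beta=1$ and
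$p=2/m$. We know of no earlier correction to (\ref{bm}) for $m\ge2$, and of no asymptotic formula for
$p_{N,N}^{P_m}$ when both parameters grow.

Our aim is one formula covering all $N$ and $m$. To state it, put
\begin{gather}
\rho_m(x)=\frac{e^{x/m}}{\pi m}\int_x^0\frac{e^{-z/m}\,dz}{\sqrt{e^{-z}-1}}\qquad(x<0),\nonumber\\
c_m=\frac{2-m}4\log v_m-\frac{\log2}m-\frac12\int_{-\infty}^0\rho_m(x)\log\Big(\frac{\pi m}2\rho_m(x)\Big)dx.
\label{cm}
\end{gather}
For $\kappa>0$ let $\lambda_k(\kappa)$ be the Fourier coefficients of $\log\phi_\kappa$, where
$$
\phi_\kappa(\theta)=\sum_{r\in\mathbb Z}e^{-\kappa(\theta+2\pi r)^2}\,\frac{\sin(\theta/2+\pi r)}{\theta/2+\pi r},
$$
and define
\begin{equation}\label{RT}
\Lambda=\tfrac12\lambda_0,\quad E=\sum_{k\ge1}k\lambda_k^2,\quad
R=\Lambda+\frac{\pi^2}6\kappa-c_\infty,\quad T=E-4\zeta(3)\kappa^2-\eta\kappa.
\end{equation}
Here $c_\infty=\frac12(1-\log\pi)$ and
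$\eta=\frac4\pi\int_0^\pi\log\frac{\sin(\theta/2)}{\theta/2}\,\log(2\cos\frac\theta2)\,d\theta$.
Our main result (Proposition \ref{Pmain}) is that there is an absolute constant $C$ such that, for all $N\ge2$ and
$m\ge1$, and with $\kappa=N/2m$,
\begin{equation}\label{main}
\boxed{\begin{aligned}
\log p_{N,N}^{P_m}={}&N^2\log b_m+c_mN+2m\int_0^\kappa R(v)\,dv\\
&+\tfrac12T(\kappa)-R(\kappa)-c_\infty+O\Big(\frac{\log^C(N+m)}m\Big).
\end{aligned}}
\end{equation}
For fixed $m$ this gives $p_{N,N}^{P_m}=b_m^{N^2}e^{c_mN+O(\log^CN)}$. For $m/N^{2/3}\to\infty$, and so in the
critical regime of \cite{AB24}, it reduces to
\begin{equation}\label{crit}
p_{N,N}^{P_m}\sim\exp\Big(2m\int_0^\kappa\Lambda(v)\,dv+\tfrac12E(\kappa)-\Lambda(\kappa)\Big).
\end{equation}
When $m/N\to\infty$ we also obtain $\log p_{N,N}^{P_m}$ with small relative error (Proposition \ref{Plarge}). In
particular, for $N\to\infty$,
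\begin{equation}\label{gum}
\frac m{8N}-\log N+\frac32\log\log N\to s\quad\Longrightarrow\quad
p_{N,N}^{P_m}\to\exp\Big(-\frac{e^{-s}}{2\sqrt\pi}\Big).
\end{equation}
One question is left open. For bounded $m$ the error in (\ref{main}) is a power of $\log N$, so the terms of order
$\log N$ and 1 are not determined.

The proof rewrites the determinant as a log-concave gas. For small $m$ we compare this gas with the Gaussian
orthogonal ensemble (GOE) by a conformal map, and use Grunsky's inequality. Grunsky kernels were used for Coulomb
gases on curves and domains in \cite{CJ23,JV23}. For large $m$ we cut the gas into blocks and compare each block
with a Toeplitz determinant. That comparison adapts the loop equation and transport methods of \cite{Jo98,BFG15}.

\section{The probability of a real spectrum}
\subsection{Determinant formulas and an interlacing gas}
We write $p_N$ for $p_{N,N}^{P_m}$. The letters $c,C$ denote positive absolute constants, which may change from
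line to line. Also $\psi=\Gamma'/\Gamma$, $\Delta$ is the Vandermonde product, and $\mu(g)=\int g\,d\mu$.

Let $e^{-W_m}$ be the $m$-fold convolution of $\exp(-e^x)$. Let $S_1,S_2,\dots$ be independent, with $S_i$ the
logarithm of a product of $m$ independent gamma variables of shape $i/2$. Its density is
$e^{ix/2-W_m(x)}/\Gamma(i/2)^m$. By Mellin inversion, the formula of \cite[Prop.~3]{Fo14} reads
\begin{equation}\label{det}
p_N=\det\big[\Pr(S_{2j-1}<S_{2k})\big]_{j,k=1}^{\lceil N/2\rceil},
\end{equation}
where $S_{N+1}$ is replaced by $+\infty$ if $N$ is odd.

More generally, take a convex $W$ and exponents $\alpha_1,\dots,\alpha_L$ with $\alpha_{i+2}=\alpha_i+1$. Let
$\alpha_\pm$ be the largest and smallest exponent. We always assume there are points $x_\pm$ with
$W'(x_\pm)=\alpha_\pm\pm\frac38$. Put
\begin{equation}\label{gas}
\cZ=\int_{x_1<\dots<x_L}\prod_ie^{\alpha_ix_i-W(x_i)}\prod_{i<j,\ j-i\ {\rm even}}(1-e^{x_i-x_j})\,dx,\qquad
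Z=\frac{\cZ}{\prod_i\int e^{\alpha_ix-W(x)}dx}.
\end{equation}
When $\alpha_i=i/2$, we write $Z(a,b]$ for the value of $Z$ formed from the indices $a<i\le b$.

\begin{prop}\label{Pdet}
The quantity $Z$ equals the determinant (\ref{det}), with $N=L$, for independent $S_i$ with densities
$f_i\propto e^{\alpha_ix-W}$. In particular $p_N=Z(0,N]$ for $W=W_m$.
\end{prop}

\pf By Andr\'eief's identity, applied twice, the determinant is the integral of
$\det[f_{2j-1}(u_k)]\det[f_{2j}(v_k)]\det[1_{u_j<v_k}]$ over increasing sequences $u,v$. The last factor is the
indicator of $u_1<v_1<u_2<v_2<\cdots$. The first two are Vandermonde determinants and give the integrand of
(\ref{gas}). For odd $L$ the last $v_k$ is at $+\infty$. \ep

Averages with respect to the normalised integrand of (\ref{gas}) are written $\langle\cdot\rangle$. The odd and
even indexed particles form two interlacing species $\sigma=1,2$, with counting measures $M_\sigma$. We use four
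properties of this gas.
\begin{itemize}
\item The Hessian of minus the log-density is at least ${\rm diag}\,W''(x_i)$.
\item Its off-diagonal entries are non-positive, and the domain is a lattice. Hence increasing functions are
positively correlated (the FKG inequality \cite{KR80}).
\item The reflection $x\to-x$, $\alpha\to-\alpha$, with the order reversed, preserves the class of gases.
\item A vector field $(\xi(x_i))_i$ is tangent to the walls $x_i=x_{i+1}$. So integration by parts gives
$\langle\mathcal S_\xi F\rangle=-\langle\xi\cdot\nabla F\rangle$, where
\end{itemize}
\begin{equation}\label{stein}
\mathcal S_\xi=\sum_i\Big(\xi'(x_i)+\xi(x_i)\big(\alpha_i-W'(x_i)\big)\Big)
+\sum_{i<j,\ j-i\ {\rm even}}\frac{\xi(x_j)-\xi(x_i)}{e^{x_j-x_i}-1}.
\end{equation}

\begin{prop}\label{Pconf}
For both signs, $\big\langle\sum_i(e^{\pm(x_i-x_\pm)/4}-1)_+\big\rangle\le2L^2$.
\end{prop}

\pf By reflection it suffices to treat $x_+$. Take $\xi(x)=(e^{(x-x_+)/4}-1)_+$. Since
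$e^{z/4}-1\le\frac14(e^z-1)$ for $z\ge0$, each pair term in (\ref{stein}) is at most $\frac14(\xi(x_i)+1)$, and so
is $\xi'(x_i)$. There are at most $\alpha_+-\alpha_i$ pairs with smaller index $i$. Thus
$0=\langle\mathcal S_\xi\rangle\le-\frac18\langle\sum\xi(x_i)\rangle+\frac14L^2$. \ep

We will often use the following consequence, which we call \emph{replacement}. Suppose two potentials differ by a
constant, up to an error $\epsilon$, on an interval containing $[x_--y,x_++y]$ for both. If $L^2e^{-y/4}$ is
small, then their values of $\log Z$ differ by $O(L\epsilon+L^2e^{-y/4})$.

Next we show that the two ends of a long block hardly interact. For $\alpha_i=i/2$ and $i<j$ define
\begin{equation}\label{u}
u(i,j)=\log\frac{Z(i-1,j-1]\,Z(i,j]}{Z(i-1,j]\,Z(i,j-1]},\qquad\text{so that}\qquad
\log Z(a,b]=-\sum_{a<i<j\le b}u(i,j).
\end{equation}

\begin{prop}\label{Ploc}
We have $u(i,j)\ge0$. If $W''\le K$ and $d=j-i\ge C(1+K\log d)$, then $u(i,j)\le Ce^{-cd/K}$.
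\end{prop}

\pf Consider the gas of the particles strictly between $i$ and $j$. The weight of adding particle $i$ is an
increasing function of these, and the weight of adding particle $j$ is decreasing. The direct interaction of $i$
and $j$ is a factor at most 1. So $u\ge0$ by FKG.

Let $j'\in\{j,j+1\}$ be such that $i,\dots,j'$ comprises an even number $2n+2$ of indices. Apply the
Desnanot--Jacobi identity to the corresponding determinant. It shows that the sum of $u$ over
$\{i,i+1\}\times\{j'-1,j'\}$ is
$$
-\log\Big(1-\frac{D_{01}D_{10}}{D_{00}D_{11}}\Big).
$$
Here $D_{st}$ is $\cZ$ for the first $2n$ particles, with the exponents of one species raised by $s$ and those of
the other by $t$. Let $X,Y$ be the sums of the $x_k$ over the two species, the lowest particle counting in $X$.
Let $X',Y'$ be the corresponding sums of $W'(x_k)$. Then
$$
\log\frac{D_{00}D_{11}}{D_{01}D_{10}}=\int_0^1\!\!\int_0^1\Cov_{s,t}(X,Y)\,ds\,dt,\qquad \Cov_{s,t}(X,Y)\ge0.
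$$

Taking $\xi=1$ in (\ref{stein}) gives $\langle X'+Y'\rangle={\rm const}+n(s+t)$. Hence
$\Cov(X'+Y',X)=\Cov(X'+Y',Y)=n$. The functions $KX-X'$ and $KY-Y'$ are increasing, so by FKG
$$
(\partial_t-\partial_s)\langle Y'-X'\rangle=2n-2\,\Cov(X',Y)-2\,\Cov(Y',X)\ge2n-4K\,\Cov(X,Y).
$$
On the other hand, interlacing and Proposition \ref{Pconf} give
$$
0\le\langle Y'-X'\rangle\le\langle W'(x_{\max})-W'(x_{\min})\rangle\le n+C+CK\log n\le\tfrac54n.
$$
For $s+t\in[\frac34,\frac54]$, integrate along the segment of the square on which $s+t$ is constant. There $t$
ranges over a length at least $\frac34$, so $4K\int\Cov(X,Y)\,dt\ge n/4$. The double integral is therefore at least
$n/(32K)$. \ep

\subsection{Evaluations}
We need estimates for $W_m$, and the value of $Z$ for a quadratic potential. Put
$\gamma=\frac12-\frac1{2m}$ and $d_m=\frac12\log m-\frac{m-1}2\log2\pi$.

\begin{prop}\label{PW}
We have $0\le W_m''\le W_m'/m$, and $W_m'(x)=a$ at $x=m\psi(a)+O(\sqrt{m\psi'(a)})$. With $t=e^{x/m}$, write
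$W_m(x)=mt+\gamma x+d_m+r(x)$. Then $r(x)=O(m+|x|)$ for $x\le0$, while for $x\ge0$
\begin{equation}\label{r}
r(x)=m\,r_1(x/m)+O\Big(\frac1{mt}+\frac1{t^2}\Big),\qquad r_1^{(j)}(y)=O(e^{-y})\quad(j\le2).
\end{equation}
\end{prop}

\pf Convolution preserves log-concavity, so $W_m''\ge0$. Also $e^{-W_m}$ is the integral of $e^{-tY}$, with
$Y=\sum_le^{z_l}$, over the hyperplane $\sum_lz_l=0$. Differentiating gives $W_m'>0$ and
$W_m''=W_m'/m-(t/m)^2\,{\rm Var}\,Y$. The density $e^{ax-W_m}/\Gamma(a)^m$ is log-concave, with mean $m\psi(a)$
and variance $m\psi'(a)$. Its mode lies within $O(1)$ standard deviations of its mean.

For $a\ge1$, the value of this density at its mean is
$$
\frac1{2\pi}\int\Big(e^{-is\psi(a)}\frac{\Gamma(a+is)}{\Gamma(a)}\Big)^mds
=\frac{1+O(1/ma)}{\sqrt{2\pi m\psi'(a)}}.
$$
This is Laplace's method: the $j$-th cumulant is $O(ma^{1-j})$, the cubic term is odd, and
$|\Gamma(a+is)/\Gamma(a)|\le e^{-c\min(s^2/a,|s|)}$. Now solve $\psi(a)=y=x/m$. Stirling's series gives
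$\psi'(a)=t^{-1}(1+O(t^{-2}))$, and yields (\ref{r}) with
$r_1(y)=a\psi(a)-\log\Gamma(a)-e^y-\frac y2+\frac12\log2\pi$. It follows that $W_m(0)=O(m)$ and, by convexity,
$0<W_m'\le C$ on $x\le0$. \ep

\begin{prop}\label{PT}
Let $W=\kappa x^2/2$, $\alpha_{i+1}=\alpha_i+\frac12$ and $L\ge C(1+\kappa\log L)$. Then
\begin{equation}\label{toep}
\log Z=(L-1)\Lambda(\kappa)+E(\kappa)+O(\kappa^2e^{-cL/\kappa}).
\end{equation}
Moreover $\Lambda$ and $E$ are $O(e^{-c/\kappa})$ for $\kappa\le1$, and for $j\le2$ and all $\kappa>0$
\begin{equation}\label{der}
R^{(j)}=O\big((1+\kappa)^{-1-j}\big),\qquad T^{(j)}=O\big((1+\kappa)^{-j}\log(2+\kappa)\big).
\end{equation}
\end{prop}

\pf Here $u(i,j)$ depends only on $j-i$. By (\ref{u}) and Proposition \ref{Ploc}, $\log Z$ is an affine function of
$L$ up to the stated error. To identify this function take $L=2n+1$, and subtract consecutive rows of the
determinant. This gives
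$$
Z=\det\big[\Pr(|G-k+j|<\tfrac12)\big]_{j,k=1}^n,
$$
with $G$ centred normal of variance $2\kappa$. By Poisson summation this Toeplitz determinant has symbol
$\phi_\kappa$. For $0<\theta\le\pi$, order the terms of $\phi_\kappa$ by $|\theta+2\pi r|$. Their sizes decrease
and their signs are $++--++\cdots$, so $\phi_\kappa>0$. The strong Szeg\H o theorem \cite[Ch.~6]{Si05} states that
$\log Z=n\lambda_0+E+o(1)$, which proves (\ref{toep}).

Now allow $|\arg\kappa|\le\pi/8$. For small $|\kappa|$ the Fourier series shows that
$\phi_\kappa=1+O(e^{-c/|\kappa|})$ in $C^2$. For large $|\kappa|$ and $|\theta|\le\pi$,
$$
\log\phi_\kappa=-\kappa\theta^2+\log\frac{\sin(\theta/2)}{\theta/2}+g(\theta),\qquad
g=\log\Big(1+\frac{|\theta|\,e^{-4\pi\kappa(\pi-|\theta|)}}{2\pi-|\theta|}+O(e^{-c|\kappa|})\Big).
$$
Both $g$ and $g'/\kappa$ are $O(e^{-c|\kappa|(\pi-|\theta|)})$. So $\hat g_k=O(\min(1/|\kappa|,1/k))$ and
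$\sum k|\hat g_k|^2=O(1)$. The $k$-th Fourier coefficient of $\theta^2$ is $2(-1)^k/k^2$, and that of the middle
term is $O(k^{-2})$. Substituting, and using $\sum_k(-1)^{k-1}k^{-1}\cos k\theta=\log(2\cos\frac\theta2)$, we get
$R=O(1/|\kappa|)$ and $T=O(\log|\kappa|)$. Cauchy's estimates give (\ref{der}) for small and large $\kappa$, and
smoothness covers the remaining compact range. \ep

\subsection{Large $N$ form for small $m$}
We first recall a form of Szeg\H o's inequality. Let $\nu$ be the equilibrium measure of mass $n$ for a potential
$Q$ on $\mathbb R$. Thus $Q(t)-\int\log|t-s|\,d\nu(s)$ is minimal on the support of $\nu$. Put
$I=\nu(Q)-\frac12\iint\log|t-s|\,d\nu\,d\nu$. For Lipschitz $g$ of compact support,
\begin{equation}\label{sz}
\frac1{n!}\int\Delta(t)^2\prod_{i=1}^ne^{g(t_i)-2Q(t_i)}dt\le(2\pi)^ne^{-2I+\nu(g)+\|g\|_*^2},
\end{equation}
where $\|g\|_*^2=\frac1{8\pi^2}\iint(g(s)-g(t))^2(s-t)^{-2}ds\,dt$. To see this, bound $Q$ below by the potential
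of $\nu$ plus a constant and substitute $t=\tan(\theta/2)$. The integral becomes a Toeplitz determinant, to which we
apply $D_n(e^f)\le\exp(n\hat f_0+\sum_{k\ge1}k|\hat f_k|^2)$ \cite[Ch.~6]{Si05}.

\begin{prop}\label{Psmall}
For all $N\ge2$ and $m\ge1$, $\ \log p_N=N^2\log b_m+c_mN+O(m^4\log^5N)$.
\end{prop}

\pf (i) \emph{The case $m=1$.} For $0<s_1<\dots<s_N$ and signs $\epsilon_i$ one has
$|\Delta(\epsilon s)|=\det[\epsilon_i^{j-i}s_i^{j-1}]$. Summing over the signs removes the entries with $j-i$ odd.
So for $m=1$ the numbers $\sqrt2e^{x_i/2}$ are the ordered moduli of the eigenvalues of the GOE with weight
$e^{-\lambda^2/2}$, as in \cite{BL15}.

Let $h$ be the number of these eigenvalues in a given symmetric interval, minus the semicircle prediction. We claim
that for all $\theta\ge0$
\begin{equation}\label{subg}
\log\langle e^{\theta|h|}\rangle\le C(1+\theta^2)\log N.
\end{equation}
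Consider first the Gaussian unitary ensemble (GUE). By Mehta's integral, the two sides of (\ref{sz}) at $g=0$ have
ratio of order $n^{-1/12}$. Approximate the indicator of the interval, from above and below, with linear ramps on
the scale of the mean spacing. The approximants have $\|g\|_*^2=O(\log n)$, and (\ref{subg}) follows for the GUE.
Now every second point of the union of independent GOE$_N$ and GOE$_{N+1}$ spectra forms a GUE$_N$ spectrum
\cite{FR01}. By Cauchy interlacing, the counts for GOE$_N$ and GOE$_{N+1}$ can also be coupled to differ by $O(1)$.
Hence $\langle e^{\pm\theta h}\rangle^2\le e^{C\theta}\langle e^{\pm2\theta h}\rangle_{\rm GUE}$, which proves
(\ref{subg}).

\smallskip
(ii) \emph{A conformal map.} Let $\mu_m$ be the law of $m\log U+\log\cos^2\Theta$, with $U$ uniform on $[0,1]$ and
$\Theta$ a uniform angle. It has density $\rho_m$, and is the Ullman distribution in the variable
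$x=\log\lambda^2$. Put $V_m=mv_me^{x/m}$. By \cite[Thm.~IV.5.1]{ST97},
$$
\zeta_m(x)=V_m(x)-\int\log|e^x-e^{x'}|\,d\mu_m(x')-m-\log4
$$
vanishes for $x\le0$. It increases to $\infty$ on $x>0$. Also $\mu_m(V_m)=m/2$ and $\mu_m(x)=-m-\log4$.

On the strip $0<{\rm Im}\,x<\pi$ define
$$
\cN_m(x)=1+\frac1{i\pi}\Big(V_m(x)-\int\log(e^x-e^{x'})\,d\mu_m(x')-m-\log4\Big).
$$
Its boundary value is $\mu_m(-\infty,x]$ for $x\le0$, and $1-i\zeta_m(x)/\pi$ for $x\ge0$. Since $V_m$ and $V_m'$
have positive imaginary part in the strip, both $\cN_m$ and $\cN_m'$ have positive real part there. So $\cN_m$ is
injective on the strip together with the real axis. It therefore maps the strip into
$$
\Omega=\{{\rm Re}\,z>0\}\setminus\{{\rm Re}\,z\le1,\ {\rm Im}\,z\le0\}.
$$
For $m=1$ it is the Schwarz--Christoffel map $\frac2\pi(\arcsin\lambda+\lambda\sqrt{1-\lambda^2})$, with
$\lambda=e^{x/2}$, which is onto $\Omega$.

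By reflection, $S=\cN_1^{-1}\circ\cN_m$ is a univalent self-map of $|{\rm Im}\,x|<\pi$. It is an increasing
bijection of $\mathbb R$ that fixes 0, carries $\mu_m$ to $\mu_1$, and satisfies $\zeta_1\circ S=\zeta_m$. Put
$$
\cL(x,x')=\log\frac{e^{S(x)}-e^{S(x')}}{e^x-e^{x'}}.
$$
On $\mathbb R$, the Schwarz--Pick lemma and Koebe's distortion theorem give
\begin{equation}\label{koebe}
S'\le1,\qquad|(\log S')'|+|\partial_x\cL|+|\partial_x\partial_{x'}\cL|\le C.
\end{equation}
For $x\le0$ we have $\cN_m(x)\le Ce^{x/4m}$ and $\cN_1(x)\ge ce^{x/2}$. For $x\ge0$ we have
$\zeta_1(x)\le2e^x$, and $\zeta_m(x)\ge ce^{x/m}$ once $x\ge Cm$. Hence $|S(x)|\ge|x|/2m-C$. With (\ref{koebe})
this gives $\log S'(0)=O(m)$.

The map $F(t)=e^{S(\log t)}$ sends the upper half plane univalently into itself and is real on $t>0$. For such maps
$\log((F(t)-F(t'))/(t-t'))$ is conditionally positive definite on $t,t'>0$. This is Grunsky's inequality in the
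boundary form of Horn \cite{Ho67}. Thus
\begin{equation}\label{grun}
\delta^{\otimes2}(\cL)\ge0\qquad\text{for signed measures $\delta$ of total mass zero.}
\end{equation}

(iii) \emph{Change of variables.} Let $\cZ_m$ be $\cZ$ for $W_m$ and $\alpha_i=i/2$, $1\le i\le N$. We may assume
$m\ge2$. Translate the variables by $s_m=m\log(Nv_m/2)$, so that the leading term of $W_m$ becomes $\frac N2V_m$.
Do the same for $\cZ_1$, and pull its integrand back by $S$. We call the resulting law the reference gas.

Write $M_\sigma=\frac N2\mu_m+\delta_\sigma$. The relation $\zeta_1\circ S=\zeta_m$ says that
$V_1\circ S-V_m=\int\cL(\cdot,x')\,d\mu_m(x')+1-m$, and so $\mu_m^{\otimes2}(\cL)=\frac12(m-1)$. Using also
$\cL(x,x)=\log S'+S-x$, the logarithm of the ratio of the two integrands is exactly
\begin{equation}\label{ratio}
\Phi+\sum_\sigma\Big(M_\sigma(g_\sigma)-\tfrac12\delta_\sigma^{\otimes2}(\cL)\Big)-\sum_ir(x_i+s_m),
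\end{equation}
where $g_1=-\frac12\log S'-\gamma x$, $\ g_2=g_1-\frac12(S-x)$, and
$$
\Phi=\tfrac14(s_m-s_1)N(N+1)-\tfrac38(m-1)N^2-N(\gamma s_m+d_m).
$$

(iv) \emph{Error terms.} Let $\mathcal J=[-Cm\log N,Cm\log N]$. By Propositions \ref{Pconf} and \ref{PW} and the
lower bound on $|S|$, in both gases all particles lie in $\mathcal J$ with probability at least $\frac34$. We
restrict to this event.

Subtract an atom at 0, of mass at most $\frac12$ in modulus, to turn $\delta_\sigma$ into a measure
$\delta_\sigma^0$ of total mass zero. Let $h_\sigma$ be its distribution function, and put
$\mathcal H=\sum_\sigma\int_{\mathcal J}|h_\sigma|$. Then $\int_{\mathbb R}|h_\sigma|\le\mathcal H+Cm$. On
$\mathcal J$, Proposition \ref{PW} gives
$$
|r(x+s_m)|\le Cm\log N\,\min(1,2e^{-x/m}/N),
$$
and the $\mu_m$-average of this minimum is $O(N^{-1}\log^2N)$. Integrating by parts and using (\ref{koebe}), we
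find that (\ref{ratio}) equals
$$
\Phi+\tfrac N2\mu_m(g_1+g_2)-\tfrac12\sum_\sigma(\delta_\sigma^0)^{\otimes2}(\cL)
+O\big(m\log N\,(\mathcal H+m+\log^2N)\big).
$$
By (\ref{grun}) and (\ref{koebe}), $0\le(\delta_\sigma^0)^{\otimes2}(\cL)\le C(\mathcal H+m)^2$.

In the reference gas each $h_\sigma(x)$ obeys (\ref{subg}). For an upper bound, discard the quadratic term. Jensen's
inequality in $x$ gives $\log\langle e^{\theta\mathcal H}\rangle\le C(1+\theta^2|\mathcal J|^2)\log N$, which we
use with $\theta=Cm\log N$. For a lower bound, restrict further to $\mathcal H\le Cm\log^2N$, an event of
probability at least $\frac34$. Together these give
$$
\log(\cZ_m/\cZ_1)=\Phi+\tfrac N2\mu_m(g_1+g_2)+O(m^4\log^5N).
$$

(v) \emph{The constants.} Let $H_m=\int\rho_m\log\rho_m$. Then $H_1=-\log2\pi$, and since
$S'=\rho_m/\rho_1\circ S$,
$$
\tfrac12\mu_m(g_1+g_2)=-\tfrac12(H_m-H_1)+\gamma(m+\log4)-\tfrac14(m-1).
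$$
By Stirling's formula,
$$
\sum_{i=1}^N\log\Gamma(i/2)=\frac{N^2-N}4\log\frac N2-\frac38N^2+\Big(\frac14+\frac12\log2\pi\Big)N+O(\log N).
$$
Subtract $m-1$ times this sum from $\log(\cZ_m/\cZ_1)$ and add the logarithm of (\ref{Ed}). The terms in $\log N$
cancel, and what remains is $N^2\log b_m+c_mN$. \ep

We remark that (\ref{cm}) gives $c_1=\frac14\log2$, as (\ref{Ed}) requires. For $m=2$ it reduces to Malmsten's
integral $\int_0^\infty\log u\,du/\cosh u$, with the result $e^{c_2}=\Gamma(1/4)^2/(2\pi^{3/2})$.

\subsection{Comparison of a block with a Toeplitz determinant}
In this subsection and the next, $N+m$ is large and $\ell=\log^3(N+m)$. A quantity is \emph{negligible} if it is
$O((N+m)^{-D})$ for every $D$.

Consider $L=2n$ particles with centred exponents $\alpha_i=\frac12(i-n-\frac12)$ and potential $W=\kappa V$.
Suppose that $n=\kappa\beta$ with $\beta\asymp\ell$, and that $c\ell^{-2/3}\le\kappa\le(N+m)^{12}$. The next
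result says that a perturbation of $V$ has a small effect, apart from terms proportional to $\kappa^2$ and $\kappa$.

\begin{prop}\label{Pblock}
Let $V=V_0+sf$, $|s|\le1$, with $V_0$ and $f$ smooth. Assume that $V-x^2/2$ is supported in $|x|\le C\ell$, that
$\frac12\le V''\le2$ and $\|V''\|_{C^{30}}\le C$, and that $\|f\|_{C^{30}}\le\epsilon$. Then
$$
\log\cZ=\kappa^2A(s)+\kappa B(s)+\mathcal E(s),\qquad|\mathcal E'|\le\ell^C\epsilon,\quad
|\mathcal E''|\le\ell^C\epsilon^2,
$$
where $A$ and $B$ depend only on $\beta$, $V_0$ and $f$.
\end{prop}

\pf (i) \emph{The equilibrium measure.} Put $t=e^x$ and $Q=V+\beta x/2$. The integrand of $\cZ$ is
$\Delta(t_{\rm odd})\Delta(t_{\rm even})\prod_it_i^{1/2\mp1/4}e^{-\kappa Q(x_i)}$, with the upper sign for odd $i$.
Let $\mu$ be the equilibrium measure of mass $\beta$ for $Q$, in the variable $t$. Since $Q$ is convex in $x$, the
support is an interval $[t_-,t_+]$ \cite[Ch.~IV]{ST97}. With $\omega$ the arcsine law on this interval,
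\begin{gather*}
\omega(Q')=\beta,\qquad\omega(Q'/t)=0,\qquad d\mu=\tfrac1\pi\sqrt{(t-t_-)(t_+-t)}\;\mathcal DQ'(x)\,dx,\\
\text{where}\qquad\mathcal Dg(x)=\int\frac{g(x)-g(y)}{e^x-e^y}\,d\omega(y).
\end{gather*}
Primes denote derivatives in $x$. For $g(x)=x$ we have
$$
\mathcal Dg=\int_0^\infty\frac{du}{(t+u)\sqrt{(t_-+u)(t_++u)}}\le\frac\pi{\sqrt{(t-t_-)(t_+-t)}},
$$
so $\mu$ has density at most 2.

The $\omega$-average of $\log(t_+/t)$ is at most $\log4$. So is the average of $\log(t/t_-)$ under $\omega/t$,
normalised. The endpoint equations therefore give $V'(\log t_\pm)=\pm\beta/2+O(1)$. Hence the support lies in
$|x|\le C\ell$, and $t_+/t_-$ is large. In these normalised equations, the Jacobian with respect to $\log t_\pm$ has
diagonal entries of order 1 and off-diagonal entries $O(\sqrt{t_-/t_+})$. So $t_\pm$ are smooth in $s$, with
$\partial_s\log t_\pm=O(\epsilon)$.

Given $g$, put
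$$
\xi=\frac{\mathcal Dg}{\mathcal DQ'},\qquad K(x,y)=\frac{e^x\xi(x)-e^y\xi(y)}{e^x-e^y}.
$$
Then on the whole line
\begin{equation}\label{inv}
Q'\xi-\int K(\cdot,y)\,d\mu(y)=g-\omega(g).
\end{equation}
This follows by applying Tricomi's identity
$$
u(t)-\omega(u)={\rm p.v.}\!\int_{t_-}^{t_+}\frac{\sqrt{(t'-t_-)(t_+-t')}}{\pi(t-t')}\,\mathcal Du(t')\,dt'
+\sqrt{(t-t_-)(t-t_+)}\,\mathcal Du(t)
$$
to $u=g$ and to $u=Q'/t$; the last term is omitted on the support.

The numerator and denominator of $\xi$ are integrals of divided differences against the same positive kernel
$(x-y)/(e^x-e^y)$. All logarithmic derivatives of this kernel are bounded, and the divided differences of $Q'$ are
at least $\frac12$. So, in the range of $r$ we use, $\xi$ is bounded in $C^r$ and $K$ in $C^{r-1}$ by
$C\|g\|_{C^{r+1}}$. For $g=f$ the same formula gives $\|\partial_s\xi\|_{C^{25}}\le C\epsilon^2$.

Write $M_\sigma=\kappa\mu+\delta_\sigma$. In (\ref{stein}) the terms of order $\kappa^2$ cancel by the equilibrium
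condition, and (\ref{inv}) gives
\begin{gather}
\mathcal S_\xi=-\kappa\sum_\sigma\delta_\sigma(g)+\kappa\mu(\xi')+\mathcal O,\label{loop}\\
\mathcal O=\sum_\sigma\Big(\delta_\sigma(\tfrac12\xi'\mp\tfrac14\xi)+\tfrac12\delta_\sigma^{\otimes2}(K)\Big).
\nonumber
\end{gather}

(ii) \emph{Fluctuations.} By Proposition \ref{Pconf}, all particles lie in a window $|x|\le C\ell$ except with
negligible probability. Test functions may therefore be cut off smoothly outside this window. Let $\mathcal M_r$ be
the supremum of $\|\delta_\sigma(g)\|_{L^4}$ over $\sigma$ and $\|g\|_{C^r}\le1$. Expanding $K$ in a double Fourier
series gives
\begin{equation}\label{four}
\|\delta_\sigma^{\otimes2}(K)\|_{L^2}\le\ell^C(1+\mathcal M_r^2)\|K\|_{C^{2r+4}}.
\end{equation}
The Hessian of minus the log-density is at least $\kappa/2$, and $\delta_\sigma(g)$ is Lipschitz with constant
$\sqrt n\|g'\|_\infty$. By Gaussian concentration for such measures \cite{Le01},
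$\|\delta_\sigma(g)-\langle\delta_\sigma(g)\rangle\|_{L^4}\le C\sqrt\ell\,\|g'\|_\infty$. It remains to bound the
means.

Let $I$ be the energy in (\ref{sz}) for the potential $\kappa Q$ and the measure $\kappa\mu$. In the window, factors
$t_i^{O(1)}$ contribute at most $e^{Cn\ell}$. Drop the interlacing, and apply the Cauchy--Schwarz inequality and
(\ref{sz}) to each species. Since $\|g\|_*^2\le C\ell\|g\|_{C^1}^2$, we get
$$
\cZ\,\big\langle e^{\delta_\sigma(g)};\text{window}\big\rangle\le\exp\big(-2I+Cn\ell+C\ell\|g\|_{C^1}^2\big).
$$
Conversely, $t_j-t_i\le t_{j+1}-t_i$ shows that
$\Delta(t_{\rm odd})\Delta(t_{\rm even})\ge e^{-Cn\ell}\Delta(t)^{1/2}$ in the window. Jensen's inequality with
respect to $(\mu/\beta)^{\otimes L}$ then gives $\cZ\ge\exp(-2I-Cn\ell)$. Replacing $g$ by $\pm\sqrt n\,g$, we
conclude that $\mathcal M_1^2\le\ell^C\kappa$.

Now average (\ref{loop}) and use (\ref{four}) with $r=1$. This gives
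$|\sum_\sigma\langle\delta_\sigma(g)\rangle|\le\ell^C\|g\|_{C^8}$. By interlacing,
$|\delta_1(g)-\delta_2(g)|\le\int|g'|$. Hence $\mathcal M_8\le\ell^C$.

\smallskip
(iii) \emph{Derivatives in $s$.} Take $g=f$. By (\ref{loop}),
$$
\partial_s\log\cZ=-2\kappa^2\mu(f)-\kappa\mu(\xi')-\langle\mathcal O\rangle.
$$
This defines $A'$, $B'$ and $\mathcal E'=-\langle\mathcal O\rangle$. By (\ref{four}) with $r=8$,
$\|\mathcal O\|_{L^2}\le\ell^C\epsilon$, which is the first bound.

Up to a constant, the $s$-derivative of the log-density is $\mathcal S_\xi-\mathcal O$. Integration by parts
therefore gives
$$
\partial_s\langle\mathcal O\rangle=\big\langle(\partial_s-\xi\cdot\nabla)\mathcal O\big\rangle-{\rm Var}\,\mathcal O.
$$
The signed measures $\partial_s\mu$ and $\partial_x(\xi\mu)$ live on the support of $\mu$, and have mass zero and
finite energy. By the equilibrium condition and (\ref{inv}), both have logarithmic potential $f+{\rm const}$ there.
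So they coincide. Consequently $(\partial_s-\xi\cdot\nabla)\delta_\sigma(g)=-\delta_\sigma(\xi g')$ for any fixed
$g$, with no term of order $\kappa$. Thus $(\partial_s-\xi\cdot\nabla)\mathcal O$ has the same form as $\mathcal O$,
with test functions of size $O(\epsilon^2)$ in $C^{20}$. The second bound follows from (\ref{four}). \ep

We now apply this to $W_m$. Put $\hat\imath=i-\frac12+\frac1m$. For a positive integer $k\equiv1\pmod{2m}$, let
$i_k$ be the integer with $\widehat{i_k}=k\hat\imath$. We write $\simeq$ for equality up to $O(\ell^C/m^2)$.

\begin{prop}\label{Pcomp}
Let $m\ge\ell^2$ and $0<i<j\le C(N+m)$, with $j-i$ even. Put $\kappa=(\hat\imath+\hat\jmath)/4m$, and suppose that
$\kappa\ge c\ell^{-2/3}$ and $j-i\asymp\kappa\ell$. Then there are $A,B$, independent of $k$, such that for $W=W_m$
and $k\le(N+m)^{10}$
$$
\log Z(i_k,j_k]\simeq\big(k(j-i)-1\big)\Lambda(k\kappa)+E(k\kappa)+Ak^2+Bk.
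$$
\end{prop}

\pf Put $\kappa'=k\kappa$, $t_0=m\kappa'$ and $L=k(j-i)$. By Proposition \ref{PW}, the points $x_\pm$ lie within
$O(\ell)$ of $m\log t_0$. In a window of this size, (\ref{r}) shows that $r$ is an affine function of slope
$O(1/t_0)$, up to an error $O(\ell^C/mt_0)$. To the same accuracy, such an affine term is produced by translating
$me^{x/m}+\gamma x$ through a distance $O(m/t_0^2)$ and adding a constant. Translation does not change $Z$, and
$L\ell^C/mt_0\simeq0$. By replacement we may therefore take $W=me^{x/m}+\gamma x$.

Translating by $m\log t_0$ turns this into the gas with centred exponents and potential $\kappa'V_1$, where
$V_1=m^2(e^{x/m}-1-x/m)$. Both $V_1$ and $\beta=L/2\kappa'$ are independent of $k$. By replacement again, we may
multiply $V_1-x^2/2$ by an even cutoff on the scale $\ell$. The odd and even parts $f_{\rm o},f_{\rm e}$ of the
result have $C^{30}$ norms $O(\ell^3/m)$ and $O(\ell^4/m^2)$, and second derivatives $O(\ell/m)$.

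We work modulo terms $Ak^2+Bk$ and errors $\simeq0$. The bound on $\mathcal E'$ in Proposition \ref{Pblock} allows
us to remove $f_{\rm e}$. Along the family $x^2/2+sf_{\rm o}$, reflection shows that $\log\cZ$ is even in $s$. Its
increment from $s=0$ to $s=1$ is then half a second difference, so the bound on $\mathcal E''$ removes
$f_{\rm o}$.

It remains to compare the denominators in (\ref{gas}). With $y=\alpha/t_0$, Stirling's formula gives
$$
\log\frac{\int e^{\alpha x-\kappa'V_1}dx}{\int e^{\alpha x-\kappa'x^2/2}dx}
=\kappa'm^2\Big((1+y)\log(1+y)-y-\frac{y^2}2\Big)-\frac12\log(1+y)+O\Big(\frac1{\kappa'm^2}\Big).
$$
We sum this over the centred exponents, for which $y=O(\ell/m)$. The odd part in $y$ cancels. By the midpoint rule,
the even part is $\simeq$ its integral, which has the form $Ak^2+Bk$. We have reached the quadratic potential, and
(\ref{toep}) completes the proof. \ep

\subsection{Uniform large $N$ form}
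The coefficients $A$ and $B$ above need not be computed. They are fixed by taking $k$ so large that Proposition
\ref{Psmall} applies.

\begin{prop}\label{Pmain}
Formula (\ref{main}) holds for all $N\ge2$ and $m\ge1$. Formula (\ref{crit}) holds when $m/N^{2/3}\to\infty$.
\end{prop}

\pf For $m<\ell^2$, (\ref{main}) follows from Proposition \ref{Psmall} and (\ref{der}). So let $m\ge\ell^2$, and put
\begin{gather*}
G(u)=2m\int_0^{u/2m}R(v)\,dv+\tfrac12(T-R)(u/2m),\\
D(j)=\log p_j-j^2\log b_m-c_mj-G(\hat\jmath).
\end{gather*}
By (\ref{der}), $G(\hat N)=2m\int_0^\kappa R+\frac12T(\kappa)-R(\kappa)+O(\ell/m)$. So we must show that
$D(N)=-c_\infty+O(\ell^C/m)$.

Let $J=\lfloor m\ell^{-2/3}\rfloor$. Take $a<i<j$ of equal parity, with $J\le i\le N+m$ and with both gaps in
$[\ell i/m,4\ell i/m]$. We claim that
\begin{equation}\label{step}
D(j)\simeq D(i).
\end{equation}

Let $k$ be as in Proposition \ref{Pcomp}. By (\ref{u}), the quantity
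$$
\log p_{j_k}-\log p_{i_k}-\log Z(a_k,j_k]+\log Z(a_k,i_k]
$$
is minus the sum of $u(i',j')$ over $i'\le a_k$ and $i_k<j'\le j_k$. To bound these terms, continue $W_m$ linearly
beyond $x_++\ell$, where $x_+$ corresponds to the exponent $(j_k+1)/2$. By replacement this has a negligible
effect. Since $W_m''\le W_m'/m$ and $\ell\le m$, the modified potential has $W''\le K=Cj_k/m$. As
$j'-i'\ge c\ell K$, Proposition \ref{Ploc} shows that the sum is negligible.

Now apply Proposition \ref{Pcomp} to the two blocks. By (\ref{RT}), modulo terms $Ak^2+Bk$, the value of $\log Z$
for a block is $LR+T-R-c_\infty$, with the functions evaluated at the midpoint of the block. Across the block their
argument varies by a relative amount $O(\ell/m)$. By (\ref{der}), $LR$ is therefore $\simeq$ the integral of
$R(u/2m)$ over the block, and $T-R$ is $\simeq$ the mean of its values at the two ends. Subtracting the results for
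the two blocks gives
$$
D(j_k)-D(i_k)\simeq Ak^2+Bk
$$
for some $A,B$ independent of $k$. By Proposition \ref{Psmall} the left side is $O(m^4\ell^2)$. Use this at an
admissible $k\asymp(N+m)^7$ and at $2k-1$. It follows that $A\simeq0$ and $B\simeq0$. The case $k=1$ is then
(\ref{step}).

For $j\le4J$, the quantities $\log p_j$, $\Lambda$ and $E$ are negligible. This follows from Proposition \ref{PT}
and from Proposition \ref{Plarge} below, whose proof is independent of the present one. So in this range $-D(j)$ is,
up to a negligible error, a polynomial $A_2j^2+A_1j+A_0$. From (\ref{bm}) and (\ref{RT}),
\begin{gather*}
A_2=\log b_m+\frac{\pi^2}{24m}-\frac{\zeta(3)}{2m^2}=O(m^{-3}),\qquad A_0=c_\infty+O(m^{-1}),\\
A_1=c_m-c_\infty-\frac{\pi^2}{12m}-\frac\eta{4m}+O(m^{-2}).
\end{gather*}
Applying (\ref{step}) with $i=J$ shows that $A_1\simeq0$. Hence $D(j)=-c_\infty+O(\ell^C/m)$ for all $j\le4J$. If
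$N>4J$, at most $m$ steps of the form (\ref{step}) lead from $N$ down to $[J,4J]$. This proves (\ref{main}).

Finally, substitute (\ref{RT}) in (\ref{main}) and use these bounds on $A_2$ and $A_1$. The logarithms of the two
sides of (\ref{crit}) then differ by $O(N^2/m^3+\ell^CN/m^2+\ell^C/m)$, which tends to zero when
$m/N^{2/3}\to\infty$. \ep

\subsection{The approach to a real spectrum}
When $m$ is much larger than $N$, the quantity $\log p_N$ can be smaller than the error in (\ref{main}). Here a
direct argument gives more. Put
$$
\varrho_i=\frac{\Gamma(i/2+1/4)^2}{\Gamma(i/2)\Gamma(i/2+1/2)}.
$$

\begin{prop}\label{Plarge}
As $m/N\to\infty$, uniformly in $N\ge2$,
\begin{equation}\label{large}
-\log p_N\sim\sum_{i=1}^{N-1}\frac{2\varrho_i^m}{\sqrt{\pi m\,\psi'(i/2+1/4)}}.
\end{equation}
In particular (\ref{gum}) holds.
\end{prop}

\pf We have $-\log\varrho_i=\int_0^{1/4}\!\int_0^{1/4}\psi'(i/2+u+v)\,du\,dv$. This is decreasing in $i$ and equals
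$1/(8i)+O(i^{-2})$. Let $q_i=\Pr(S_i>S_{i+1})$ and $a=i/2+1/4$. Mellin inversion on the line with real part
$\frac14$, followed by Laplace's method, gives
$$
q_i=\frac{\varrho_i^m}{2\pi}\int\Big|\frac{\Gamma(a+{\rm i}s)}{\Gamma(a)}\Big|^{2m}\frac{ds}{1/4+{\rm i}s}
\sim\frac{2\varrho_i^m}{\sqrt{\pi m\psi'(a)}},
$$
uniformly as $m/i\to\infty$. Since $u\ge0$ and $u(i,i+1)=-\log(1-q_i)$, (\ref{u}) gives $-\log p_N\ge\sum_iq_i$.

For the reverse bound take independent standard exponential variables $e_{ij}$. By (\ref{gas}), $p_N$ is the
probability that none of the events $\{S_i>S_{i+1}\}$ and $\{S_j-S_i<e_{ij}\}$ occurs, where $j-i$ is even and
positive. An event of the second kind has probability at most
$$
\big\langle e^{(S_i-S_j)/2}\big\rangle
=\prod_{k=i+1}^{j-1}\Big(\frac{\Gamma(k/2)^2}{\Gamma((k-1)/2)\Gamma((k+1)/2)}\Big)^m
\le\prod_{k=i+1}^{j-1}\varrho_k^{4m}.
$$
Here the average is over the independent $S_i$, and the inequality holds because $\psi'$ is decreasing. These events
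thus have total probability $o(\sum q_i)$. Moreover, the total probability of all events involving a given index is
$O(e^{-cm/N})$, and events with disjoint indices are independent.

The Lov\'asz local lemma \cite[Lemma~5.1.1]{AS08} gives $p_N\ge\prod_B(1-x_B)$ whenever
$\Pr(B)\le x_B\prod(1-x_{B'})$ for each event $B$, the last product being over the other events sharing an index
with $B$. By the above we may take $x_B=(1+o(1))\Pr(B)$. This proves (\ref{large}).

If $N\to\infty$ and $m\asymp N\log N$, the sum is dominated by $N-i=O(N/\log N)$ and is approximately geometric.
With $\alpha=m/N$ it is asymptotic to $8\sqrt{2/\pi}\,N\alpha^{-3/2}e^{-\alpha/8}$, and (\ref{gum}) follows. \ep

For $N=2$, (\ref{large}) shows that the ratio $(1-p_{2,2}^{P_{m+1}})/(1-p_{2,2}^{P_m})$ tends to
$\Gamma(3/4)^2/\sqrt\pi=0.8472\ldots$, and the factor $m^{-1/2}$ in (\ref{large}) accounts for the slowly increasing
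values near $0.82$ reported in \cite{Fo14}.

\end{document}
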